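\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lad}{\mathcal{L}^{\mathrm{ad}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Universal families at a turning point]{Universal families for linear
differential systems at a turning point: a necessary and sufficient condition}
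\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide exactly when an analytic family of linear differential systems
$f(\e,x)y'=A(\e,x)y$ has a versal family with finitely many parameters, valid
over a fixed neighborhood of $x=0$ for $\e$ in a sector. The dimension, the
matrix $A$ and the function $f\not\equiv0$ are arbitrary, so the question
contains the problem of uniform simplification at a turning point. The answer is
read from the leading coefficients of the differences of the formal exponents. If
none has a pole at $x=0$, a versal family exists precisely outside an explicit
finite set of resonance directions in the $\e$-plane. If one has a pole, there is
no versal family in any direction. Uniform simplification thus fails in general,
and we exhibit two polynomial systems in dimension $3$ which are formally
equivalent but not uniformly equivalent in any sector. The same condition governs
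the existence of solutions asymptotic to a formal solution of a nonlinear system
with control parameters. For turning points with generically distinct
eigenvalues, we also give a complete system of analytic invariants and its moduli
space.
\end{abstract}

\maketitle

\section{Introduction}

We consider germs of one-parameter families of linear differential systems
\begin{equation}\label{E:system}
f(\e,x)\,y'=A(\e,x)\,y,\qquad y\in\C^n,
\end{equation}
where $f\not\equiv0$ and the entries of $A$ are analytic at the origin of $\C^2$.
If $f(0,x)\not\equiv0$, the family unfolds a singular point. If $\e$ divides $f$,
it is singularly perturbed, and $x=0$ can be a turning point, possibly confluent
with singular points. Nothing is assumed on the eigenvalues of $A$.

C.~Lambert and C.~Rousseau \cite{LR} classified the families for which
$f=x^2-\e$ and $A(0,0)$ has distinct eigenvalues. They work over a fixed disk in
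$x$ and a sector in $\e$, they relate divergence to resonance values of $\e$
accumulating along certain rays, and they end by asking for universal families.
The classification was extended to any Poincar\'e rank in \cite{HLR,HR}, with
polynomial normal forms in the irreducible case, and M.~Klime\v{s} \cite{Kl}
treated a resonant case in dimension $2$. Rescaling $x$ around the confluent
points produces singularly perturbed systems, so it is natural to ask for
universal families for all systems (\ref{E:system}).

For $f=\e^h$ this is a much older question, the problem of \emph{uniform
simplification} \cite[Chapters V and VI]{Wa85}. A formal series in $\e$, with
coefficients holomorphic at $x=0$, reduces the system to a form containing only
finitely many undetermined series in $\e$. One asks whether the reduction can be
carried out analytically, in a full neighborhood of $x=0$. For second order
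equations, this was done by W.~Wasow \cite{Wa63} at a simple turning point, by
R.Y.~Lee \cite{Lee} at a double one, and by Y.~Sibuya \cite{Si74} for any
multiplicity. C.~Hulek \cite{Hu} proved the analytic version of the more general
formal theorem of R.J.~Hanson and D.L.~Russell \cite{HaRu}, and treated certain
equations of higher order in her thesis. The closest nonlinear results are the
theorems on overstable solutions of M.~Canalis-Durand, J.-P.~Ramis,
R.~Sch\"afke and Y.~Sibuya \cite{CRSS}, and of A.~Fruchard and R.~Sch\"afke
\cite{FS}. These works make hypotheses on the leading part of the equation. A
general system involves exponentials of several different orders in $\e$ and, to
our knowledge, neither a criterion nor a counterexample has been published.

We give a necessary and sufficient condition. Away from $x=0$, the formal
solutions of (\ref{E:system}) contain exponentials $\exp\int\Lambda_j\,dx/x$. We
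write each nonzero difference $\Lambda_i-\Lambda_j$ as
$\e^{-s}(\lambda(x)+o(1))$, with $\lambda(x)\sim\lambda_0x^\alpha$ when $x\to0$.
Our main theorem says that a versal family with finitely many parameters exists
over a sector around $\arg\e=d$ if and only if each difference satisfies
\begin{equation}\label{E:criterion}
\alpha>0,\qquad\text{or}\qquad \alpha=0\ \text{ and }\
\lambda_0e^{-isd}\notin\mathbb{R}_+.
\end{equation}
The directions excluded when $\alpha=0$ generalize the resonance rays of
\cite{LR}. The case $\alpha<0$ excludes all directions. It occurs for $f=\e^h$
from dimension $3$ on: the system has no singular point, but its slower part
behaves as if $x=0$ were an irregular one. We also obtain an existence theorem
for nonlinear systems under (\ref{E:criterion}), and the analytic classification
of turning points with generically distinct eigenvalues.

Here is the plan. Section \ref{S:formal} recalls the formal reduction for
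$x\ne0$ and gives the counterexample in dimension $3$ (Proposition
\ref{P:counter}). Section \ref{S:criterion} describes the formal obstructions and
states the main result (Theorem \ref{T:main}). In Section \ref{S:suff}, we
construct a domain in $x$ adapted to all the exponentials at once, and over it a
right inverse with polynomial bounds (Theorem \ref{T:inverse}). From it we deduce
the nonlinear existence theorem (Theorem \ref{T:nonlinear}) and the normal forms
(Theorem \ref{T:normal}). Section \ref{S:nec} proves that the condition is
necessary (Theorem \ref{T:obstruction}). Section \ref{S:moduli} contains the
analytic classification and the realization of the invariants (Theorem
\ref{T:moduli}).

\section{The formal reduction and its invariants, $x\neq0$}\label{S:formal}

\begin{notation}
Let $\D_r=\{|x|<r\}$ and $\cO=\C\{\e,x\}$. Let $\hO$ be the ring of formal series
$\sum_{k\ge0}u_k(x)\e^k$ whose coefficients are holomorphic on a common disk.
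Given $d\in\mathbb{R}$, the letter $S$ stands for a sector bisected by
$\arg\e=d$, whose radius and opening may be reduced. We denote by $\cA_d$ the
ring of functions holomorphic on some $S\times\D_r$ and having there, uniformly
in $x$, an asymptotic expansion in $\hO$. By the Borel--Ritt theorem, every
element of $\hO$ is such an expansion. A quantity is \emph{moderate} if it is
$O(|\e|^{-N})$ for some $N$, and \emph{flat} if it is $O(|\e|^{N})$ for all $N$.
We put $\theta=x\partial_x$ and
\[
\cL y=fy'-Ay,\qquad \Lad Z=fZ'-AZ+ZA,
\]
where $Z$ is an $n\times n$ matrix. We sometimes allow $A$ to have entries in
$\hO$ or in $\cA_d$. Formal notions applied to elements of $\cA_d$ refer to their
expansions.
\end{notation}

\begin{definition}
The change $y=Pz$ transforms $fy'=A_1y$ into $fz'=A_2z$ when $fP'=A_1P-PA_2$. The
two systems are \emph{analytically equivalent}, \emph{formally equivalent}, or
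\emph{uniformly equivalent in the direction $d$}, if there is such a $P$ in
$GL_n(\cO)$, $GL_n(\hO)$, or $GL_n(\cA_d)$ respectively.
\end{definition}

Let $k_p$ be the field of convergent Laurent series in $\xi=x^{1/p}$, and let
$\K_p=k_p((\eta))$ with $\eta=\e^{1/p}$. The system (\ref{E:system}) reads
$\theta y=My$, where $M=xA/f$ has entries in $\K_1$. By the cyclic vector lemma,
it is equivalent to a scalar equation $Lu=0$, with
$L=\sum_{i=0}^na_i\theta^i$. For a rational $s>0$, the \emph{symbol of order $s$}
of $L$ is the coefficient $\sigma(x,\kappa)$ of the lowest power of $\e$ in
$\sum a_i\e^{-si}\kappa^i$. The following result is classical (see \cite{Tu},
\cite{IS}, \cite[Chapter II]{Wa85}, \cite{BM}). We recall the proof, because we
need the coefficients to be meromorphic in $\xi$.

\begin{proposition}\label{P:reduction}
There exist $p$ and $\hat T\in GL_n(\K_p)$ such that
\begin{equation}\label{E:reduction}
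\hat T^{-1}(\theta-M)\hat T=\bigoplus_j(\theta-\Lambda_j-\hat R_j),
\end{equation}
where $\Lambda_j\in\eta^{-1}k_p[\eta^{-1}]$ is scalar and $\hat R_j$ is a matrix
over $k_p[[\eta]]$. The nonzero roots $\kappa$ of the symbol of order $s$ are the
leading coefficients $\lambda_j(x)$ of those $\Lambda_j$ which have the form
$\e^{-s}(\lambda_j(x)+o(1))$, $\lambda_j\not\equiv0$.
\end{proposition}

\begin{proof}
Call \emph{order} of a system the infimum of the $s\ge0$ for which it is
equivalent, over some $\K_p$, to a system with matrix $O(\e^{-s})$. A system with
matrix $M=\e^{-s}(M_0(x)+o(1))$, $s>0$, has order less than $s$ if and only if
$M_0$ is nilpotent. Indeed, a nilpotent $M_0$ can be made triangular and then
removed by a shearing. Otherwise the powers of $\e^s(\theta-M)$, which reduce to
those of $-M_0$, do not tend to $0$ in the $\e$-adic topology. Writing $Lu=0$ as
a system for the $(\e^s\theta)^iu$, we see that the order is the least $s\ge0$
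such that $a_{n-i}/a_n=O(\e^{-si})$ for all $i$. If this $s$ is positive, the
corresponding $M_0$ is the companion matrix of $\sigma$.

If $M_0$ has several eigenvalues, the system splits after enlarging $p$, by the
usual order by order argument, and we use induction on $n$. If it has a single
eigenvalue $\lambda$, then $\e^{-s}\lambda$ is the leading term of
$-a_{n-1}/(na_n)$, so it lies in the ground field $\K_p$. Subtracting it lowers
the order, which belongs to $\frac1{n!p}\mathbb{N}$. Hence the process stops, and
gives (\ref{E:reduction}).

The blocks yield a factorization of $L/a_n$ into monic factors
$\sum_ib_i(\theta-\Lambda_j)^i$, and $b_i=O(1)$ since $\theta-\hat R_j$ has order
$0$. The last assertion follows, because the symbol of a product is the product
of the symbols.
\end{proof}

We call the $\Lambda_j$ the \emph{exponents} of $\cL$. We only use their leading
terms, which are invariants by the proposition. The exponents of $\Lad$ are the
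differences $\Lambda_i-\Lambda_j$.

\begin{definition}\label{D:ordinary}
Let $\e^{-s}(\lambda(x)+o(1))$ be a nonzero exponent, with
$\lambda(x)\sim\lambda_0x^\alpha$, $\lambda_0\ne0$. We call $s$ its \emph{order}.
The exponent is \emph{tame} if $\alpha>0$, \emph{logarithmic} if $\alpha=0$, and
\emph{wild} if $\alpha<0$. A direction $d$ is \emph{admissible} for an operator
if all its nonzero exponents satisfy (\ref{E:criterion}). It is \emph{ordinary}
for the system (\ref{E:system}) if it is admissible for $\Lad$, and
\emph{singular} otherwise.
\end{definition}

If $\Lad$ has a wild exponent, all directions are singular. If not, there are
finitely many singular directions modulo $2\pi$.

\begin{example}\label{Ex}
(a) Write the systems of \cite{LR} as $(x^2-\e^2)y'=B(\e^2,x)y$, and let $b_j$ be
the eigenvalues of $B(0,0)$. The rescaling $x=\e(1+X)$ gives
$\e X(X+2)\frac{dy}{dX}=By$, with exponents $\e^{-1}b_j/(X+2)$. Their differences
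are logarithmic. The singular directions $\arg\e=\arg(b_i-b_j)$ are exactly the
rays along which the resonance values of \cite{LR} accumulate.

(b) If $f=\e^h$ and the eigenvalues $b_j(x)$ of $A(0,x)$ are distinct for
$x\ne0$, the nonzero differences begin with $\e^{-h}x(b_i(x)-b_j(x))$. They are
tame.

(c) The equation $\e^5u'''-\e^3xu''-u=0$ (see \cite{BM}) has exponents beginning
with $\e^{-2}x^2$ and $\pm i\e^{-3/2}x^{1/2}$. The nonzero differences have two
distinct orders, and all are tame.
\end{example}

For $f=\e^h$, a singular direction can only come from the interaction of several
orders.

\begin{proposition}\label{P:onelevel}
If $f=\e^h$ and all nonzero exponents of $\Lad$ have the same order $s$, then all
directions are ordinary. This is always the case when $n=2$.
\end{proposition}

\begin{proof}
Let $\nabla=\e^{s-h}\Lad$ and $\mathcal N_0=\C\{x\}[[\eta]]^{n^2}$. By
(\ref{E:reduction}), the powers of $\nabla$ have poles of bounded order in
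$\eta$, and they create no pole in $x$. So the $\nabla^j\mathcal N_0$ generate a
submodule $\mathcal N$ of some $\eta^{-C}\mathcal N_0$. It is finitely generated,
since $\C\{x\}[[\eta]]$ is Noetherian. The action of $\nabla$ on
$\mathcal N/\eta\mathcal N$ is $\C\{x\}$-linear, hence annihilated by a monic
polynomial $\chi$ over $\C\{x\}$. The powers of $\chi(\nabla)$ then tend to $0$
$\eta$-adically. On a block with exponent $\e^{-s}(\lambda+o(1))$, this forces
$\chi(-\lambda/x)=0$. Thus $\lambda/x$ is bounded, and $\alpha\ge1$.
\end{proof}

In dimension $3$, consider the systems
\begin{equation}\label{E:counter}
\e^3y'=\begin{pmatrix}0&\e^2&0\\1&-x^2&tx\\0&0&0\end{pmatrix}y .
\end{equation}
Their solutions are $y=(u,\e u',v)^T$, with $v$ constant and
\begin{equation}\label{E:counter2}
\e^4u''+\e x^2u'-u=txv .
\end{equation}
One exponent is $0$, and the others begin with $-\e^{-3}x^3$ and
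$\e^{-1}x^{-1}$. The last one is wild.

\begin{proposition}\label{P:counter}
The systems (\ref{E:counter}) for $t=0$ and $t=1$ are formally equivalent. There
is no sequence $\e\to0$ along which they are conjugate, over a fixed disk, by
holomorphic matrices $P$ with $P$ and $P^{-1}$ moderate. In particular, they are
not uniformly equivalent in any direction.
\end{proposition}

\begin{proof}
For $t=v=1$, equation (\ref{E:counter2}) has the formal solution
$\hat u=-\sum_{j\ge0}(\e x^2\partial_x+\e^4\partial_x^2)^jx$, whose coefficients
are polynomials. Replacing the third column of $I$ by $(\hat u,\e\hat u',1)^T$
gives a formal equivalence.

Suppose that $P$ exists over $\D_r$. Its third column is a moderate solution
$(u,\e u',v)^T$ of the system with $t=1$. Write $u=\sum u_kx^k$, put $w_0=-v$,
and put $u_k=\e^{k-1}(k-1)!\,w_k$ for $k\ge1$. Then (\ref{E:counter2}) gives
$u_0=2\e^5w_2$ and
\begin{equation}\label{E:w}
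w_k-w_{k-1}=\e^6k(k+1)^2(k+2)\,w_{k+2},\qquad k\ge1 .
\end{equation}
Let $K=\lceil3/(r|\e|)\rceil$. By Cauchy's inequalities and $k!\ge(k/e)^k$, the
numbers $w_K$, $w_{K+1}$, $w_{K+2}$ are moderate multiples of $(e/3)^K$, hence
flat. Summing (\ref{E:w}), and using $|\e|^6K^5=O(|\e|)$, we get
\[
\max_{k\le K}|w_k|\le|w_K|+O(|\e|)\max_{k\le K+2}|w_k| .
\]
So $w_0$, $w_1$ and $w_2$ are flat. The third column of $P(\e,0)$ is then flat,
and $P^{-1}$ is not moderate.
\end{proof}

Is the wild exponent responsible for this failure, and are there other causes of
failure? Theorem \ref{T:main} answers both questions for versal families.

\section{The formal obstructions and the criterion}\label{S:criterion}

\subsection{Formal obstructions}
Let $A$ have entries in $\hO$. The obstructions to solving $\cL y=g$ formally,
without poles at $x=0$, form the $\C((\e))$-vector space
\[
H(\cL)=\hO[\e^{-1}]^n/\cL\,\hO[\e^{-1}]^n .
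\]

\begin{lemma}\label{L:index}
Let $L_0$ be a nonzero scalar differential operator, or a matrix operator
$a\partial_x-B$ with $a\not\equiv0$ scalar, with coefficients in $\C\{x\}$. There
exists $m$ such that each germ $g$ can be written $g=L_0u+q$, with $u$ a germ and
$q$ a polynomial of degree less than $m$. If $r$ is small and $g$ is holomorphic
on $\D_r$, so is $u$, and $(u,q)$ can be taken linear and continuous in $g$.
\end{lemma}

\begin{proof}
By the index theorem of B.~Malgrange \cite{Ma}, $L_0$ has finite-dimensional
kernel and cokernel, both on germs and on the functions holomorphic on a small
disk. On a disk the range is therefore closed, and the cokernel is spanned by
polynomials, since these are dense. Hence polynomials span the cokernel on germs.
The solution $u$ extends to $\D_r$ because there is no singular point other than
$0$. The last assertion follows from the open mapping theorem.
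\end{proof}

\begin{proposition}\label{P:H}
The space $H(\cL)$ is spanned by finitely many monomials $x^ke_i$, where $(e_i)$
is the canonical basis. If $E_1,\dots,E_\mu\in\hO^n$ span $H(\cL)$, there exists
$N$ such that, over every small disk, the map
\begin{equation}\label{E:map}
(y,c)\longmapsto\cL y-\sum_{j=1}^\mu c_jE_j
\end{equation}
has a formal right inverse $\sum_{k\ge-N}\e^kG_k$, where the $G_k$ are continuous
linear maps.
\end{proposition}

\begin{proof}
Let $\mathbb F$ be the fraction field of $\hO$, and let
$\mathcal R=\mathbb F[\partial_x]$. Modulo $\cL\mathcal R^n$, every element of
$\mathcal R^n$ reduces to one of order $0$. So the $e_i\partial_x^j$,
$0\le j\le n$, are linearly dependent modulo $\cL\mathcal R^n$, with $\mathbb F$
acting on the right. This gives operators $Q_i\in\mathcal R^n$ and
$L_i\in\mathcal R\setminus\{0\}$ with $\cL Q_i=e_iL_i$. After composing on the
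right with a power of a common denominator, their coefficients are in $\hO$.

Write $L_i=\e^{v_i}(L_{i,0}+O(\e))$ with $L_{i,0}\ne0$. Applying Lemma
\ref{L:index} order by order, we solve $L_iu=g$ modulo polynomials of bounded
degree, with a loss of $\e^{-v_i}$. This proves the proposition when the $E_j$
are sufficiently many monomials. In general, it remains to write each of these
finitely many monomials in the form (\ref{E:map}).
\end{proof}

\subsection{Versal families}
The exponents are functional invariants, so a family with finitely many
parameters can only contain perturbations of high order in $\e$. With this
restriction, we use the usual notion of versality.

\begin{definition}\label{D:versal}
Let $E_1,\dots,E_\mu$ be $n\times n$ matrices over $\cA_d$. The family
\begin{equation}\label{E:family}
fz'=\Big(A+\sum_{j=1}^\mu\delta_jE_j\Big)z
\end{equation}
is \emph{versal} for (\ref{E:system}) in the direction $d$ if there exists $N$
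with the following property. For each germ of analytic matrix $B(\e,x,t)$
vanishing at $t=0$, the system $fy'=(A+\e^NB)y$ is transformed into
(\ref{E:family}), with $\delta_j=\delta_j(\e,t)$, by a change $y=P(\e,x,t)z$.
Here $P$ and $\delta$ are holomorphic in $t$, belong to $\cA_d$ uniformly for $t$
small, and satisfy $P=I$ and $\delta=0$ at $t=0$.
\end{definition}

\begin{theorem}\label{T:main}
The family (\ref{E:family}) is versal in the direction $d$ if and only if $d$ is
ordinary and the $E_j$ span $H(\Lad)$. Consequently:
\begin{itemize}
\item in the ordinary directions, the system (\ref{E:system}) has a versal family
with monomial matrices $E_j(x)$, and the least number of parameters is
$\dim H(\Lad)$;
\item in a singular direction, it has no versal family with finitely many
parameters.
\end{itemize}
\end{theorem}

The sufficiency is proved in Section \ref{S:suff} and the necessity in Section
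\ref{S:nec}.

\section{Uniform simplification in the ordinary directions}\label{S:suff}

For a bounded neighborhood $\Omega$ of $0$, let $X$ be the Banach space of
(vector) functions holomorphic on $\Omega$ and continuous on its closure, and let
$X^1=\{y\in X:y'\in X\}$. This section rests on the following linear result. No
shrinking of $\Omega$ occurs in it, which is what allows nonlinear applications.

\begin{theorem}\label{T:inverse}
Let $A$ have entries in $\cA_d$, let $d$ be admissible for $\cL$, and let
$E_1,\dots,E_\mu\in\cA_d^n$ span $H(\cL)$. There exist $N$ and arbitrarily small
neighborhoods $\Omega$ of $0$ such that, over some sector $S$, the map
(\ref{E:map}) has a right inverse $G(\e):X\to X^1\times\C^\mu$ which is
holomorphic in $\e$ and satisfies $\|G(\e)\|=O(|\e|^{-N})$.
\end{theorem}

We prove it in Sections \ref{S:domain} to \ref{S:assemble}. Near the boundary, we
use the classical integration along paths on which an exponential is monotonic
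(see \cite[Chapter III]{Wa85}). Only short paths are needed, since near the
turning point we use a truncated formal solution.

\subsection{Domains in $x$}\label{S:domain}
Let $w=\log x$ and $\phi=\Im w$, so that $\theta=\partial_w$. For each nonzero
exponent $\Lambda_j$, with data $s_j,\lambda_j,\lambda_{j,0},\alpha_j$ as in
Definition \ref{D:ordinary}, we put
\[
\ell_j(w)=e^{-is_jd}\lambda_j(e^w),\qquad
\vartheta_j(\phi)=\arg\big(\lambda_{j,0}e^{-is_jd}e^{i\alpha_j\phi}\big)
\in(-\pi,\pi].
\]
Then $\arg\ell_j(w)-\vartheta_j(\phi)\to0$ modulo $2\pi$, uniformly, when
$\Re w\to-\infty$.

Let $\Theta_j=\vartheta_j^{-1}(0)$. As $d$ is admissible, either $\alpha_j=0$ and
$\Theta_j$ is empty, or $\alpha_j>0$ and $\Theta_j$ is a progression of step
$2\pi/\alpha_j$. The set $\Theta=\bigcup_j\Theta_j+2\pi\mathbb{Z}$ is finite
modulo $2\pi$. We choose $\gamma>0$ less than half the distance between any two
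points of $\Theta$. We then choose $\beta\in(0,\frac\pi4)$ such that, for all
$j$, $|\vartheta_j(\phi)|>2\beta$ whenever $\dist(\phi,\Theta_j)\ge\gamma$ (the
distance to the empty set is infinite). We define
\[
\tau(\phi)=\tan\beta\cdot\max\{0,\gamma-\dist(\phi,\Theta)\},\qquad
\Omega=\{|x|<re^{\tau(\arg x)}\}.
\]
Thus $\Omega$ is a disk with finitely many small corners added. Its closure,
minus the origin, lifts to $\Pi=\{\Re w\le\log r+\tau(\phi)\}$. The points of
$\partial\Pi$ with $\phi\in\Theta_j$ are the \emph{tops} of $\Lambda_j$.

\begin{lemma}\label{L:paths}
Let $r$ be small, $\Lambda_j\ne0$ and $b\in\Pi$. There exist $b^*\in\Pi$, a
neighborhood $U_b$ of $b$ in $\Pi$ and $c>0$ such that, for $w\in U_b$, the
segment $[w,b^*]$ lies in $\Pi$ and
\[
\Re\big(\ell_j(w')(b^*-w)\big)\ge c\,|b^*-w|,\qquad w'\in[w,b^*].
\]
If $b$ is a top of $\Lambda_j$, then $b^*=b$. Otherwise, $b^*$ can be taken
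arbitrarily close to $b$ and outside the closure of $U_b$.
\end{lemma}

\begin{proof}
Near a top $b$, the set $\Pi$ is the cone $|\arg(b-w)|\le\frac\pi2-\beta$, and
$|\arg\ell_j|<\frac\beta2$. This settles that case. Otherwise we take $b^*=b+v$,
where $v$ is small, points strictly inward, and satisfies $\Re(\ell_j(b)v)>0$.
Such a $v$ clearly exists if $b$ is interior. Let $b\in\partial\Pi$ and
$\phi=\Im b$.

If $\dist(\phi,\Theta_j)\ge\gamma$, then $|\arg\ell_j(b)|>\beta$. So $v$ can be
found in the open cone $|\arg(-v)|<\frac\pi2-\beta$. Translations by this cone
preserve $\Pi$, because $\tau$ has Lipschitz constant $\tan\beta$.

If $0<\phi-\phi_0<\gamma$ with $\phi_0\in\Theta_j$, then near $b$ the set $\Pi$
is a half-plane with outer normal $e^{i\beta}$. So $v$ exists unless
$\arg\ell_j(b)=-\beta$. This is excluded for small $r$, since
$\vartheta_j(\phi)=\alpha_j(\phi-\phi_0)\in(0,\pi)$. This is where we use
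$\alpha_j>0$. The case $-\gamma<\phi-\phi_0<0$ is symmetric.
\end{proof}

\subsection{Solution of one block}
We work on $\tilde\Omega=\{\xi:\xi^p\in\Omega\}$. Let $X_m$ be the space of
functions $u$ such that $\xi^mu$ is holomorphic on $\tilde\Omega$ and continuous
on its closure, with norm $\|u\|=\max_{\partial\tilde\Omega}|u|$. Let
$X_m^1=\{u\in X_m:\theta u\in X_m\}$, with norm $\|u\|+\|\theta u\|$. We consider
\[
\cD=\theta-\Lambda-R,
\]
where $\Lambda$ is one of the exponents and $R$ is a matrix over $k_p[\eta]$.
Constants in the estimates may depend on $r$, but not on $\e$ or on the right
hand side $g$.

\begin{lemma}\label{L:block}
Let $\Lambda\ne0$ have order $s$, and let $m$ and $\nu$ be given. There exists
$m'$ with the following property. For each small $r$, there is, over some sector
$S$, a holomorphic family of linear maps $g\mapsto u$ from $X_m$ to $X^1_{m'}$,
of norm $O(|\e|^{-s})$, such that $\|\cD u-g\|=O(|\e|^\nu)\|g\|$.
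\end{lemma}

\begin{proof}
Let $\|g\|\le1$ and $\nu'=\nu+2s$.

\emph{Solution near the origin.} Since $\Lambda^{-1}\in\e^sk_p[[\eta]]$, the
formal inverse $-\sum_{j\ge0}(\Lambda^{-1}(\theta-R))^j\Lambda^{-1}$ of $\cD$ is
a power series in $\eta$ whose coefficients are differential operators over
$k_p$. Let $u_0$ be the image of $g$ by a sufficiently long truncation of this
series. The order of its pole at $0$ is bounded by some $m'$ independent of $r$.
By Cauchy's inequalities, $u_0=O(1)$ and $\cD u_0=g+O(|\e|^{\nu'})$ on compact
subsets of $\tilde\Omega\setminus\{0\}$. Let $U_0$ be a disk centered at $0$ and
relatively compact in $\tilde\Omega$.

\emph{Solutions near the other points.} Consider the segments given by Lemma
\ref{L:paths} at a point $b$. If $S$ is small, we have
$\Re(\Lambda\cdot(b^*-w))\ge\frac c2|\e|^{-s}|b^*-w|$ along them, and $R$ is
bounded. Gronwall's inequality then gives, for any function $v$ and some $c'>0$,
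\begin{equation}\label{E:gronwall}
|v(w)|\le e^{-c'|\e|^{-s}|b^*-w|}\,|v(b^*)|+C\max_{[w,b^*]}|\cD v|,
\qquad w\in U_b .
\end{equation}
In particular, the solution $u_b$ of $\cD u_b=g$, $u_b(b^*)=0$, is $O(1)$ on
$U_b$. We take $U_b$ so small that it projects injectively to the $\xi$-plane and
contains no top of $\Lambda$ other than $b$. We cover the closure of
$\tilde\Omega$ by $U_0$ and finitely many of these sets, $U_1,\dots,U_k$, and
call $u_1,\dots,u_k$ the corresponding solutions. No top of $\Lambda$ lies in two
of the sets. Let $(\chi_i)$ be a smooth partition of unity subordinate to this
covering.

\emph{Comparison.} Let $i\ne j$, and let $a$ be a point of the closure of
$\tilde\Omega$ lying in the supports of both $\chi_i$ and $\chi_j$. It is not a
top. So the segments of Lemma \ref{L:paths} at $a$ can be taken inside
$U_i\cap U_j$, with lengths bounded below. On them $u_i-u_j=O(1)$ and
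$\cD(u_i-u_j)=O(|\e|^{\nu'})$. By (\ref{E:gronwall}), we have near $a$
\begin{equation}\label{E:compare}
u_i-u_j=O(|\e|^{\nu'}),\qquad\text{hence}\qquad
\theta(u_i-u_j)=O(|\e|^{\nu'-s}).
\end{equation}
By compactness, finitely many reductions of $S$ make (\ref{E:compare}) valid on
all the intersections of supports.

\emph{Gluing.} Let $\tilde u=\sum\chi_iu_i$. The derivatives of the $\chi_i$ have
sum zero. So (\ref{E:compare}) shows that $\cD\tilde u=g+O(|\e|^{\nu'})$ on
$\partial\tilde\Omega$, and that $\bar\partial\tilde u$, which vanishes near $0$,
has Lipschitz norm $O(|\e|^{\nu'-s})$. We extend $\bar\partial\tilde u$ outside
$\tilde\Omega$ as a constant along each ray, multiply by a fixed cutoff function,
and convolve with $1/(\pi\xi)$. The result $v$ has $C^1$ norm $O(|\e|^{\nu'-s})$,
and $\bar\partial v=\bar\partial\tilde u$ on $\tilde\Omega\setminus\{0\}$. Then
$u=\tilde u-v$ belongs to $X^1_{m'}$ and satisfies the required estimates. Each
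step is linear in $g$ and holomorphic in $\e$.
\end{proof}

\begin{lemma}\label{L:zero}
Let $\Lambda=0$ and let $m$ be given. There exists a finite-dimensional space
$\mathcal P$ of Laurent polynomials in $\xi$ with the following property. For
each small $r$, there is a bounded holomorphic family of linear maps
$g\mapsto(u,q)$ from $X_m$ to $X_0^1\times\mathcal P$, defined for small $\eta$,
such that $\cD u=g+q$.
\end{lemma}

\begin{proof}
We increase $m$ so that $\xi^mR$ has no pole, and apply Lemma \ref{L:index} to
$\xi^m\cD$ at $\eta=0$. The germs of solutions extend, by integration along rays,
to elements of $X_0^1$. Hence, for a suitable $\mathcal P$, the map
$(u,q)\mapsto\cD u-q$ from $X_0^1\times\mathcal P$ to $X_m$ is onto at $\eta=0$.
Its kernel is finite-dimensional, so it has a bounded right inverse. A Neumann
series extends this right inverse to small $\eta$.
\end{proof}

\subsection{Construction of the right inverse}\label{S:assemble}
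We now prove Theorem \ref{T:inverse}. Let $\hat\cD$ be the right hand side of
(\ref{E:reduction}), and put $\hat V=f\hat T/x$ and $\hat U=\hat V^{-1}$.
Formally, $\cL\hat T=\hat V\hat\cD$. Let $N_0$ bound the orders of the poles in
$\e$ of $\hat T$, $\hat V$, $\hat U$ and the $\Lambda_j$, and let $\nu=3N_0+1$.
Dropping the terms of order at least $\nu$ in $\e$, we get $T$, $V$, $U$ and
$\cD$. They involve only finitely many meromorphic germs. For small $r$, the
matrix $VU-I$ and the coefficients of the first order operator $\cL T-V\cD$ are
$O(|\e|^{\nu-N_0})$. Here and below, the orders of the poles at $\xi=0$ are
bounded independently of $r$.

Let $g\in X$ with $\|g\|\le1$. We apply Lemmas \ref{L:block} and \ref{L:zero} to
the blocks of $Ug$. We obtain $u$, and a Laurent polynomial $q$ in a fixed
finite-dimensional space, such that
\[
\cD u=Ug+q+O(|\e|^{\nu-N_0}),\qquad \|u\|+\|\theta u\|+\|q\|=O(|\e|^{-2N_0}).
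\]
Hence $\cL(Tu)=g+Vq+O(|\e|)$. We take the mean $\langle\,\cdot\,\rangle$ over the
$p$ determinations of $\xi$, and write $\langle Tu\rangle=y+y_-$, where $y_-$ is
the polar part at $x=0$. Denoting regular parts by $[\,\cdot\,]_+$, we get in $X$
\[
\cL y=g+\big[\langle Vq\rangle-\cL y_-\big]_++O(|\e|).
\]
Both $q$ and $y_-$ lie in fixed finite-dimensional spaces, and they are
$O(|\e|^{-3N_0})$, as is $y$ in $X^1$. We replace $f$ and $A$ in the bracket by
their expansions to order $3N_0$. The bracket becomes
$\sum\gamma_ig_i+O(|\e|)$, with scalars $\gamma_i=O(|\e|^{-3N_0})$ and finitely
many germs $g_i\in\C\{x\}^n$ which depend neither on $g$ nor on $r$.

Since the $E_j$ span $H(\cL)$, each $g_i$ has a formal preimage under
(\ref{E:map}). Truncating it, we obtain Laurent polynomials $y_i,c_{ij}$ in $\e$
such that $\cL y_i-\sum_jc_{ij}E_j=g_i+O(|\e|^{3N_0+1})$ on some disk. Only now
do we fix $r$, so small that this disk contains the closure of $\Omega$. The
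image under (\ref{E:map}) of
\[
G_0(\e)g=\Big(y-\sum_i\gamma_iy_i,\ \big(-\sum_i\gamma_ic_{ij}\big)_j\Big)
\]
is $g+O(|\e|)$. The operator $G_0$ is linear and holomorphic in $\e$, and its
norm is $O(|\e|^{-N})$ with $N$ independent of $r$. A Neumann series corrects it
to an exact right inverse. \hfill$\Box$

\subsection{Formal solutions of nonlinear systems}
We consider a system with control parameters $c\in\C^\mu$,
\begin{equation}\label{E:nonlinear}
f(\e,x)\,y'=F(\e,x,y,c).
\end{equation}
Here $F$ is holomorphic on $S\times\D_r\times W$, with $W$ open in $\C^{n+\mu}$,
and has a uniform asymptotic expansion in $\e$. The use of control parameters at
a turning point follows \cite{CRSS}, but the Jacobian of $F$ may now be
arbitrarily degenerate.

\begin{theorem}\label{T:nonlinear}
Let $(\hat y,\hat c)\in\hO^n\times\C[[\e]]^\mu$ be a formal solution of
(\ref{E:nonlinear}) whose value at the origin is in $W$. Suppose that, along this
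solution, $d$ is admissible for $\cL=f\partial_x-\partial_yF$ and the vectors
$\partial_{c_j}F$ span $H(\cL)$. Then $(\hat y,\hat c)$ is the expansion of a
solution $(y(\e,x),c(\e))$ with components in $\cA_d$.
\end{theorem}

\begin{proof}
We take $(y_0,c_0)$ over $\cA_d$ with the expansion $(\hat y,\hat c)$. The error
$\varrho=F(\e,x,y_0,c_0)-fy_0'$ is flat. Let $G$ be given by Theorem
\ref{T:inverse} for the derivatives of $F$ along $(y_0,c_0)$. Then
$(y,c)=(y_0,c_0)+Gg$ solves (\ref{E:nonlinear}) if
\[
g=\varrho+\mathcal Q(Gg),
\]
where $\mathcal Q$ is the second order Taylor remainder of $F$. For small $a$ and
$b$, we have $\|\mathcal Q(a)-\mathcal Q(b)\|\le C(\|a\|+\|b\|)\|a-b\|$. So, on
the ball $\|g\|\le|\e|^{2N+1}$, the right hand side has Lipschitz constant
$O(|\e|)$, and it maps this ball into itself. The iterates starting from $0$ are
holomorphic in $\e$ and converge to a fixed point with $\|g\|\le2\|\varrho\|$.
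Hence $Gg$ is flat.
\end{proof}

\subsection{Normal forms}
In an ordinary direction, every formal reduction is realized, up to flat
corrections of finitely many coefficients.

\begin{corollary}\label{C:realize}
Let $d$ be ordinary. Suppose that $\hat P\in GL_n(\hO)$ formally transforms
(\ref{E:system}) into $fz'=Bz$, where $B$ has entries in $\cA_d$. Let the
matrices $E_j$ over $\cA_d$ span the space $H(\Lad)$ of this last system. There
exist $P\in GL_n(\cA_d)$ with expansion $\hat P$, and flat functions
$\delta_j(\e)$, such that $y=Pz$ transforms (\ref{E:system}) into
$fz'=(B+\sum\delta_jE_j)z$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{T:nonlinear} to $fP'=AP-P(B+\sum\delta_jE_j)$ and its
formal solution $(\hat P,0)$. Left multiplication by $\hat P$ conjugates the
linearization to $Z\mapsto fZ'-BZ+ZB$, and identifies the derivatives in
$\delta_j$ with the $-E_j$. So the hypotheses hold.
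\end{proof}

\begin{theorem}\label{T:normal}
Let $d$ be ordinary for (\ref{E:system}), and let the $E_j$ span $H(\Lad)$. There
exists $N$ with the following property. If $A_1$ and $A_2$ are matrices over
$\cA_d$ of the form $A+O(\e^N)$, there exist $P=I+O(\e)$ and $\delta_j(\e)=O(\e)$
over $\cA_d$ such that $y=Pz$ transforms $fy'=A_1y$ into
\[
fz'=\Big(A_2+\sum\delta_j(\e)E_j\Big)z .
\]
If $A_1$ and $A_2$ depend holomorphically on $t$, with uniform expansions, so do
$P$ and $\delta$. If moreover $A_1=A_2$ at $t=0$, then $P=I$ and $\delta=0$ at
$t=0$.
\end{theorem}

\begin{proof}
With $P=I+Z$ and $\delta E=\sum\delta_jE_j$, the equation to solve is
\begin{equation}\label{E:Z}
\Lad Z+\delta E=(A_1-A_2)+(A_1-A)Z-Z(A_2-A)-Z\,\delta E .
\end{equation}
By Proposition \ref{P:H} and Theorem \ref{T:inverse}, the left hand side has a
formal right inverse $\hat G$ and an actual right inverse $G$. Let $N_1$ bound
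the loss in powers of $\e$ for both, and let $N=2N_1+1$.

With $(Z,\delta)=\hat Gg$, equation (\ref{E:Z}) becomes a fixed point problem for
formal series $g=O(\e^N)$. The right hand side raises the order of differences by
at least one. Hence there is a formal solution, which is $O(\e^{N_1+1})$. Let
$(Z_0,\delta_0)$ be a Borel--Ritt sum of it. With
$(Z,\delta)=(Z_0,\delta_0)+Gg$, equation (\ref{E:Z}) becomes
$g=\varrho+O(|\e|^{N_1+1})Gg+\mathcal Q(Gg)$, with $\varrho$ flat and
$\mathcal Q$ quadratic. As in the proof of Theorem \ref{T:nonlinear}, it has a
flat solution. All these operations preserve holomorphic dependence on $t$ and
vanishing at $t=0$.
\end{proof}

Taking $A_1=A+\e^NB$ and $A_2=A$ proves the sufficiency in Theorem \ref{T:main}.
Taking $A_1=A=\sum A^{(k)}(x)\e^k$ and for $A_2$ its truncation gives the uniform
simplification of the system itself.

\begin{corollary}
In each ordinary direction, the system (\ref{E:system}) is uniformly equivalent
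to a system
\[
fz'=\Big(\sum_{k<N}A^{(k)}(x)\e^k+\sum_{j=1}^\mu\delta_j(\e)E_j(x)\Big)z,
\]
with monomial matrices $E_j$ and $\mu=\dim H(\Lad)$.
\end{corollary}

\section{The obstruction in the singular directions}\label{S:nec}

By Proposition \ref{P:H}, finitely many control parameters always remove the
formal obstructions. In a direction which is not admissible, no finite number of
them removes the analytic ones.

\begin{theorem}\label{T:obstruction}
Let $A$ have entries in $\cO$, and suppose that $d$ is not admissible for $\cL$.
For any $E_1,\dots,E_\mu\in\cA_d^n$, there exists $g\in\cO^n$ such that
\begin{equation}\label{E:inhom}
\cL y=g+\sum c_j(\e)E_j
\end{equation}
has no moderate solution $(y,c)$ on any $S\times\D_r$.
\end{theorem}

In particular, the admissibility in Theorem \ref{T:nonlinear} cannot be weakened.

The necessity in Theorem \ref{T:main} follows. Indeed, let (\ref{E:family}) be
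versal, let $g$ be any matrix over $\cO$, and take $B=tg$. Differentiating the
conjugacy equation at $t=0$ gives
\[
\Lad(\partial_tP)=\e^Ng-\sum(\partial_t\delta_j)E_j .
\]
By Theorem \ref{T:obstruction} applied to $\Lad$, the direction $d$ is ordinary.
Passing to the expansions, with $g$ monomial, we see that the $E_j$ span
$H(\Lad)$.

\subsection{Introduction to the proof of Theorem \ref{T:obstruction}}
We will construct linear forms which nearly vanish on the range of the operator
and on the $E_j$, but are very large on a suitable analytic germ. They involve
the Taylor coefficients of index comparable to $|\e|^{-s}$, which escape the
formal theory. As in the index theorems of J.-P.~Ramis \cite{Ra}, we use weights
on the coefficients for which one term of the operator dominates.

We first pass to a scalar equation. By the cyclic vector lemma, there is a row
$\pi_0$ over $\cO$ such that, with $\pi_{i+1}=\theta(\pi_i)+\pi_iM$, the rows
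$\pi_0,\dots,\pi_{n-1}$ are independent over the fraction field of $\cO$. Let
$\sum_{i=0}^na_i\pi_i=0$ with $a_n\not\equiv0$. From
$\theta\circ\pi_i=\pi_{i+1}+\frac xf\pi_i\cL$ we get
\[
L\circ\pi_0=Q\circ\cL,\qquad L=\sum_{i=0}^na_i\theta^i,\qquad
Q=\sum_{0\le l<i\le n}a_i\,\theta^{i-1-l}\circ\frac xf\pi_l .
\]
We multiply the $a_i$ by a common factor, so that $L$ and $Q$ have coefficients
in $\cO$. Let $v\in\cO^n\setminus\{0\}$ satisfy $\pi_lv=0$ for $l<n-1$. Then
$Q\circ v$ is the multiplication by $W=a_n\frac xf\pi_{n-1}v$, a nonzero element
of $\cO$.

Let $\e^k$ be the highest power of $\e$ dividing $W$. By Weierstrass division,
each $g_1\in\C\{x\}$ can be written $g_1=\e^{-k}Wg_2+\sum_{j<m}b_j(\e)x^j$, with
$g_2$ and the $b_j$ analytic and $m$ fixed. Suppose that (\ref{E:inhom}) has a
moderate solution for $g=vg_2$. Then $u=\e^{-k}\pi_0y$ gives a moderate solution
of
\begin{equation}\label{E:scalar}
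Lu=g_1+\sum c_j(\e)F_j,
\end{equation}
where the $F_j$ are the functions $QE_1,\dots,QE_\mu,1,x,\dots,x^{m-1}$. It
therefore suffices to find $g_1\in\C\{x\}$ for which (\ref{E:scalar}) has no
moderate solution.

\subsection{Choice of the weights}
Let $s$ be the order of an exponent which violates (\ref{E:criterion}). We may
multiply $L$ by a rational power of $\e$, so that
\[
Lx^k=\sum_{m\ge0}\sigma_m(\e,\e^sk)\,x^{k+m},
\]
where $\sum\sigma_m(\e,\kappa)x^m$ is polynomial in $\kappa$, analytic in
$(\eta,x)$, and equal for $\e=0$ to the symbol $\sigma$ of order $s$. We write
$\sigma_m(\kappa)=\sigma_m(0,\kappa)$. We fix $r_2<1$ such that the $a_i$ and the
$F_j$ are holomorphic and bounded on $\D_{2r_2}$ for small $\e\in S$. For bounded
$\kappa$, we then have $|\sigma_m(\e,\kappa)|\le C(2r_2)^{-m}$.

Let $J$ be the degree of $\sigma$ in $\kappa$. Let $m_+$ be the order in $x$ of
the coefficient of $\kappa^J$, and let $m_-$ be the least $m$ with
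$\sigma_m(\kappa)\not\equiv0$. By Proposition \ref{P:reduction},
$\sigma=b(x)\kappa^{J_0}\prod(\kappa-\lambda_j(x))$, the product being over the
exponents of order $s$. Hence $m_+-m_-=\sum\max\{0,-\alpha_j\}$, and the nonzero
roots of $\sigma_{m_-}$ are the $\lambda_{j,0}$ with $\alpha_j=0$. So we are in
one of two cases:
\begin{itemize}
\item[(W)] $m_+>m_-$;
\item[(R)] $m_+=m_-$, and $\sigma_{m_-}(t_*e^{isd})=0$ for some $t_*>0$.
\end{itemize}

Let $\rho:(0,\infty)\to(0,r_2]$ be continuous, with $\rho(t)=t^{J+1}$ for small
$t$ and $\rho(t)=t^{-1/(m_++1)}$ for large $t$. There exist $0<t_-<t_+$ such
that, with $t=|\kappa|$,
\begin{equation}\label{E:dominant}
\sum_{m\ne m_\pm}|\sigma_m(\kappa)|\rho(t)^m
<\tfrac14|\sigma_{m_\pm}(\kappa)|\rho(t)^{m_\pm},
\end{equation}
with the sign $-$ for $0<t\le t_-$ and the sign $+$ for $t\ge t_+$. Indeed, the
ratio of the two sides is $O(\rho\,t^{-J})$ when $t\to0$, and
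$O(\rho+t^{-1}\rho^{-m_+})$ when $t\to\infty$. In case (R), it follows that
$t_-<t_*<t_+$.

We put
\[
K=|\e|^{-s},\qquad \omega_l=\prod_{i=1}^l\rho(i/K)\le r_2^{\,l}.
\]
If $\e\to0$ and $l/K\to t$, then $K^{-1}\log\omega_l\to\int_0^t\log\rho$, which
is finite. We fix $r_1\in(0,1)$ so small that
\begin{equation}\label{E:r1}
t_-\log(1/r_1)+\int_0^{t_+}\log\rho>2 .
\end{equation}
We look for $g_1$ in the Banach space $\mathcal B$ of the series $\sum u_lx^l$
with $\sum|u_l|r_1^l<\infty$.

\subsection{Construction of the linear forms}

\begin{lemma}\label{L:forms}
Let $0<t_0<t_-$ and $t_1>t_+$. There is a sequence $\e\to0$, with $\arg\e\to d$,
and for each of its terms there are integers $k_0,k_1$, with $k_i/K\to t_i$, and
a nonzero linear form
\[
\psi\Big(\sum u_lx^l\Big)=\sum_{l=k_0+m_-}^{k_1+m_+}\psi_lu_l
\]
such that $\psi(Lx^k)=0$ for $k_0\le k\le k_1$.
\end{lemma}

\begin{proof}
In case (W) there are more unknowns than equations, and any sequence will do.

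In case (R), let $q$ be a large integer, $k_i=\lfloor t_iq\rfloor$, and
$\e=e^{id}(\zeta/q)^{1/s}$ with $\zeta$ near $1$. The equations have a square
matrix $T_q(\zeta)$, holomorphic in $\zeta$, with entries
$\sigma_{l-k}(\e,\zeta e^{isd}k/q)$ (zero if $l<k$). We need zeros of $\det T_q$
tending to $1$ along a subsequence. If there are none, the functions
$\varphi_q=q^{-1}\log|\det T_q|$ are harmonic on a fixed disk $\Delta$ centered
at $1$, for all large $q$. We take $\Delta$ so small that
$\sigma_{m_-}(t\zeta e^{isd})\neq0$ for $t>0$ and
$\zeta\in\Delta\setminus\mathbb{R}$.

For $0<a\le r_2$, multiplying the entry $(l,k)$ by $a^{l-k-m_-}$ does not change
the determinant. With $a=r_2$, the columns have bounded $\ell^1$ norms, so the
$\varphi_q$ are uniformly bounded above. Now fix
$\zeta\in\Delta\setminus\mathbb{R}$. The diagonal entries ($l=k+m_-$) are bounded
away from $0$, and the entries with $l<k+m_-$ tend to $0$. So the modified matrix
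is the product of $I+Z$ by its diagonal part, with
$\|Z\|_{\ell^1\to\ell^1}\le Ca+o(1)$. This also bounds the eigenvalues of $Z$.
Letting $q\to\infty$ and then $a\to0$, we get
\[
\varphi_q(\zeta)\longrightarrow
\varphi(\zeta)=\int_{t_0}^{t_1}\log|\sigma_{m_-}(t\zeta e^{isd})|\,dt .
\]
By Harnack's theorem, $\varphi$ agrees almost everywhere on $\Delta$ with a
harmonic function. But $\varphi$ is a sum of subharmonic functions, one of which
is $\int_{t_0}^{t_1}\log|t\zeta-t_*|\,dt$. Since $t_0<t_*<t_1$, the Laplacian of
the latter has positive mass in every neighborhood of $1$. This is a
contradiction.
\end{proof}

We normalize $\psi$ by $\max_l|\psi_l|/\omega_l=1$.

\begin{lemma}\label{L:large}
For $\e$ small in the sequence, the norm of $\psi$ on $\mathcal B$ is at least
$e^{2K}$.
\end{lemma}

\begin{proof}
For each $m$, we have $\omega_{k+m}/\omega_k-\rho(k/K)^m\to0$, uniformly for
$k_0\le k\le k_1$. Moreover
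$|\sigma_m(\e,\e^sk)|\,\omega_{k+m}/\omega_k\le C2^{-m}$. So (\ref{E:dominant})
gives, for small $\e$,
\begin{equation}\label{E:dominant2}
\sum_{m\ne m_\pm}|\sigma_m(\e,\e^sk)|\,\omega_{k+m}
<|\sigma_{m_\pm}(\e,\e^sk)|\,\omega_{k+m_\pm},
\end{equation}
with the sign $-$ for $k_0\le k\le t_-K$ and the sign $+$ for $t_+K\le k\le k_1$.

Let $l$ satisfy $|\psi_l|=\omega_l$. If $l\le t_-K$, then $\psi(Lx^k)=0$
contradicts (\ref{E:dominant2}) for $k=l-m_-$. If $l\ge t_+K+m_+$, it contradicts
(\ref{E:dominant2}) for $k=l-m_+$. Hence $t_-K<l<t_+K+m_+$, and
\[
\|\psi\|\ge\omega_lr_1^{-l}\ge
\exp\Big(K\int_0^{t_+}\log\rho+Kt_-\log(1/r_1)+o(K)\Big).
\]
We conclude by (\ref{E:r1}).
\end{proof}

\subsection{Choice of the right hand side}
For an integer $\nu\ge2$, let $\mathcal B_\nu$ be the set of $g_1\in\mathcal B$
for which (\ref{E:scalar}) has, on some $S\times\D_{1/\nu}$, a moderate solution.
We choose $t_0<t_-$ and $t_1>t_+$ such that
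\begin{equation}\label{E:t0t1}
t_0\log\nu<1,\qquad\int_0^{t_1}\log(\nu\rho)<0 .
\end{equation}
This is possible because $\rho\to0$ at infinity. Note that $\mathcal B$ does not
depend on $t_0$ and $t_1$. We take the corresponding sequence of forms $\psi$.

Let $g_1\in\mathcal B_\nu$, with solution $u=\sum u_kx^k$. Then
$|u_k|\le|\e|^{-C}\nu^k$. In the sum $\psi(Lu)=\sum u_k\psi(Lx^k)$, only the
indices $k<k_0$ and $k_1<k\le k_1+m_+$ contribute, and for them
$|\psi(Lx^k)|\le C\omega_k$. By (\ref{E:t0t1}), we have
$\sum_{k<k_0}\nu^k\le e^K$ and $\nu^{k_1}\omega_{k_1}\le1$ for small $\e$. Hence
$e^{-K}\psi(Lu)$ is moderate. The $\psi(F_j)$ are bounded, since
$|\psi_l|\le r_2^l$. So (\ref{E:scalar}) shows that $e^{-3K/2}\psi(g_1)\to0$.

By Lemma \ref{L:large}, the forms $e^{-3K/2}\psi$ are unbounded in norm. The
Banach--Steinhaus theorem implies that $\mathcal B_\nu$ is meager in
$\mathcal B$. By Baire's theorem, some $g_1$ lies outside all the
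$\mathcal B_\nu$. This proves Theorem \ref{T:obstruction}, and completes the
proof of Theorem \ref{T:main}. \hfill$\Box$

\section{Complete system of invariants for generically distinct
eigenvalues}\label{S:moduli}

In this section, $f=\e^h$ with $h\ge1$, and the eigenvalues of $A(0,x)$ are
distinct for $x\ne0$, as in Example \ref{Ex}(b). Between two convergent systems,
the flat corrections of Corollary \ref{C:realize} are then unnecessary, and the
analytic classes can be described.

We call a series $\sum u_k\e^k$ \emph{Gevrey} if $|u_k|\le C^{k+1}\Gamma(1+k/h)$,
locally uniformly in $x$ when the coefficients depend on $x$. The Gevrey series
with constant coefficients form a discrete valuation ring $\cG$, with uniformizer
$\e$. Let $\Gamma_A\subset GL_n(\cG)$ be the group of values at $x=0$ of the
Gevrey formal equivalences of (\ref{E:system}) with itself. Besides the Gevrey
version of the Borel--Ritt theorem, we use two known results.
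\begin{itemize}
\item[(G1)] If $F$ is analytic, $F(0,x,0)=0$ and $\partial_zF(0,x,0)$ is
invertible, then the formal solution $z=O(\e)$ of $\e^hz'=F(\e,x,z)$ is Gevrey
\cite{CRSS}.
\item[(G2)] Let finitely many sectors $S_\nu$ cover a punctured disk, without
triple intersections. Let $G_\nu=I+O(e^{-a|\e|^{-h}})$, $a>0$, be holomorphic on
$(S_\nu\cap S_{\nu+1})\times\D_r$. After a slight shrinking,
$G_\nu=P_\nu^{-1}P_{\nu+1}$, where the $P_\nu$ are holomorphic on
$S_\nu\times\D_r$ and have a common invertible Gevrey expansion. This combines
the Malgrange--Sibuya and Ramis--Sibuya theorems \cite{Si90}, with $x$ as a
parameter (compare \cite[Section 5]{LR}).
\end{itemize}

\begin{theorem}\label{T:moduli}
Let $B$ have entries in $\cO$, and let $\hat P\in GL_n(\hO)$ satisfy
\begin{equation}\label{E:hom}
\e^hP'=BP-PA .
\end{equation}
In every direction, $\hat P$ is the expansion of a uniform equivalence. Moreover,
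(\ref{E:hom}) has an invertible Gevrey solution $\hat P_B$. The map
$B\mapsto\hat P_B(\e,0)$ induces a bijection from the set of analytic classes of
systems formally equivalent to (\ref{E:system}) onto
\[
GL_n(\C\{\e\})\backslash GL_n(\cG)/\Gamma_A .
\]
\end{theorem}

\begin{proof}
\emph{Gevrey solutions.} For small $r$, consider the simply connected domain
$U=\{\frac r2<|x|<2r,\ |\arg x|<2\pi\}$. On $U$ we diagonalize the similar
matrices $A(0,x)$ and $B(0,x)$, with the same ordering of the eigenvalues. We
apply (G1) to the $n$ Riccati systems satisfied by the quotients $y_i/y_j$. This
gives Gevrey changes $\hat T_A,\hat T_B$ leading to diagonal Gevrey matrices
$D_A,D_B$.

Each off-diagonal entry of $\hat T_B^{-1}\hat P\hat T_A$ solves an equation
$\e^hz'=bz$ with $b$ invertible, so it vanishes. The diagonal entries are then
invertible solutions of $\e^hz'=(D_B-D_A)_{ii}z$. Hence $\e^h$ divides $D_B-D_A$,
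and these entries are $\hat c_i(\e)\exp\int_r^x\e^{-h}(D_B-D_A)_{ii}$. Thus
$\hat P=\sum\hat c_iP_i$, where the $P_i$ are Gevrey solutions of (\ref{E:hom})
on $U$.

For $c\in\C[[\e]]^n$, the coefficients of $\sum c_iP_i$ are single-valued and
extend holomorphically to $\D_{2r}$ if and only if
\[
\sum c_i\big(P_i(xe^{2\pi i})-P_i(x)\big)=0,\qquad
\sum c_i\int_{|x|=r,\ |\arg x|\le\pi}x^jP_i\,dx=0,
\]
for all $x\in U$ with $\arg x<0$ and all $j\ge0$. These are linear equations with
coefficients in $\cG$. Since $\cG$ is a discrete valuation ring with completion
$\C[[\e]]$, their solutions over $\C[[\e]]$ are generated by solutions over
$\cG$. By the maximum principle, the latter give solutions $Q_j$ of (\ref{E:hom})
which are Gevrey on $\D_r$. So $\hat P=\sum\hat b_j(\e)Q_j$, and
$\hat P_B=\sum\hat b_j(0)Q_j$ is an invertible Gevrey solution.

\emph{Uniform equivalence.} We argue as in \cite{CRSS}. On a small sector, a
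Gevrey Borel--Ritt sum of $Q_j$ satisfies (\ref{E:hom}) up to
$O(e^{-a|\e|^{-h}})$. By Gronwall's inequality, it differs by
$O(e^{-(a-C|x|)|\e|^{-h}})$ from the exact solution with the same value at $x=0$.
This exact solution thus has the expansion $Q_j$ on a smaller disk. Combining
these solutions with Borel--Ritt sums of the $\hat b_j$ realizes $\hat P$.

\emph{Classification.} If $P$ is an analytic equivalence with
$\e^hP'=B_2P-PB_1$, then $\hat P_{B_2}^{-1}P\hat P_{B_1}$ is a Gevrey equivalence
of (\ref{E:system}) with itself. So the double coset depends only on the analytic
class. Conversely, if the double cosets agree, there is an invertible formal
solution of $\e^hP'=B_2P-PB_1$ whose value at $x=0$ converges. The exact solution
with this initial value is holomorphic for small $x$ and small $\e\neq0$. Its
Taylor coefficients in $x$ obey the same recursion as those of the formal
solution, so they are holomorphic at $\e=0$. By the maximum principle in $\e$,
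its Taylor series converges near the origin, and it is an analytic equivalence.

\emph{Realization.} Let $\hat C\in GL_n(\cG)$, with Gevrey Borel--Ritt sums
$C_\nu$ on small sectors $S_\nu$. Let $Y$ be the fundamental matrix of
(\ref{E:system}) with $Y(\e,0)=I$. We have
$C_\nu^{-1}C_{\nu+1}=I+O(e^{-a|\e|^{-h}})$ and
$|Y^{\pm1}|\le e^{C|x||\e|^{-h}}$. So (G2) applies, on a small disk, to
$G_\nu=YC_\nu^{-1}C_{\nu+1}Y^{-1}$. Each $G_\nu$ transforms (\ref{E:system}) into
itself. Hence the bounded matrices $(\e^hP_\nu'+P_\nu A)P_\nu^{-1}$ agree on the
overlaps and define a matrix $B$ over $\cO$. Likewise, the $P_\nu(\e,0)C_\nu^{-1}$
agree and define an element of $GL_n(\C\{\e\})$. The invariant of $B$ is
therefore the class of $\hat C$.
\end{proof}

\section{Discussion and further questions}

Theorem \ref{T:main} settles the existence of versal families, over sectors, for
all one-parameter systems (\ref{E:system}). Tame, logarithmic and wild exponents
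play the roles of ordinary, regular singular and irregular singular points. The
first create no obstruction, the second create resonances along finitely many
rays, and the third create obstructions in all directions.

Two questions are left open. The first is the classification under uniform
equivalence in a singular direction. We have shown that no versal family exists
there, and Proposition \ref{P:counter} shows that a formal class can split. The
forms $\psi$ of Section \ref{S:nec} suggest that the missing invariants are
Stokes multipliers attached to the wild exponents. The second is the extension of
Theorem \ref{T:moduli} to tame exponents of several orders, as in Example
\ref{Ex}(c): for which values of $\e$ can the flat corrections of Corollary
\ref{C:realize} be removed when both systems converge?

\end{document}
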